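\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}^2}
\newcommand{\RPb}{\overline{\mathbb{R}\mathrm{P}}{}^2}
\newcommand{\gen}{\mathfrak{s}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{The Khovanov mixed invariant of an arbitrary nonorientable surface}
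\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Lipshitz and Sarkar's mixed invariant to all nonorientable link cobordisms, determine when it is stronger than the induced map of Khovanov complexes, and use it to detect exotic pairs for which that map vanishes. We also construct exotic families with every possible crosscap number and normal Euler number.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o's mixed invariant of a $4$-dimensional cobordism \cite{OSz} is a secondary invariant: it exists because the map on $\mathit{HF}^\infty$ vanishes when $b_2^+>0$. The Lee and Bar-Natan deformations of Khovanov homology have analogous versions $\Hh^-$, $\Hh^\infty$, $\Hh^+$, and every nonorientable link cobordism $F\colon L_0\to L_1$ induces zero on $\Hh^\infty$. From this, Lipshitz and Sarkar \cite{LS} obtained a mixed invariant
\[
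\Phi_F\colon \Hh^-(L_0)\to\Hh^+(L_1)
\]
when $F$ has crosscap number at least $3$. Two crosscaps are used to cut $F$ into nonorientable pieces, and the third is used to compare cuts. They asked whether two crosscaps suffice, and whether $\Phi_F$ ever contains more information than the chain map $\C^-(F)$.

The aim of this paper is to remove the restriction on the crosscap number and to settle the comparison with $\C^-(F)$.

Two smooth surfaces in $B^4$ form an \emph{exotic pair} if they are related by a homeomorphism of $B^4$ fixing the boundary, but not by such a diffeomorphism. Gauge theory has produced exotic nonorientable surfaces since the work of Finashin-Kreck-Viro \cite{FKV}. Later examples include Gompf's punctured Klein bottles \cite{Gom}, the surfaces of Mati\'c-\"Ozt\"urk-Reyes-Stipsicz-Urz\'ua \cite{MORSU}, and Miyazawa's projective planes \cite{Miy}. Using Khovanov homology, Hayden-Sundberg found exotic disks \cite{HS}, and from these Lipshitz-Sarkar built an exotic pair with crosscap number $g=3$ and normal Euler number $e=-6$ \cite[Theorem 1.2]{LS}. That pair is already distinguished by the ordinary cobordism maps. More recently, Nahm \cite{Nah} enhanced the Khovanov TQFT over $\FF_2$ using basepoints, and showed that the Hayden-Sundberg pairs stay distinct after summing with any number of standard projective planes of one sign.

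Our first result is that one crosscap is enough.

\begin{theorem}\label{thm:main}
In either deformation, every nonorientable cobordism $F\colon L_0\to L_1$ in $[0,1]\times S^3$ determines a homomorphism $\Phi_F\colon\Hh^-(L_0)\to\Hh^+(L_1)$, up to sign. It is invariant under diffeomorphisms that are the identity near the boundary, and has the following properties.
\begin{enumerate}
\item If $F$ has crosscap number at least $2$, then $\Phi_F$ is the map that Lipshitz-Sarkar associate to any admissible cut of $F$.
\item For arbitrary cobordisms $G_0$ and $G_1$ composable with $F$,
\[
\Phi_{G_1\circ F\circ G_0}=\pm\,\Hh^+(G_1)\circ\Phi_F\circ\Hh^-(G_0).
\]
\end{enumerate}
This is the only extension of the Lipshitz-Sarkar invariant to nonorientable cobordisms that satisfies (2). No extension to all cobordisms satisfies (2).
\end{theorem}

In particular, the answer to \cite[Question 2]{LS} is yes. The construction uses no cuts and no curve complexes. Instead, we show that the map on $\C^\infty$ induced by a nonorientable movie has a preferred nullhomotopy. The same argument shows that $\Phi$ vanishes on every stabilization of a connected nonorientable surface, so the answer to \cite[Question 4]{LS} is no (Proposition~\ref{prop:handle}).

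The extended invariant is nonzero on the standard $\RP$ with $e=-2$, although the chain map of that surface is zero. This leads to a positive answer to all three parts of \cite[Question 3]{LS}.

\begin{theorem}\label{thm:invisible}
For every odd $g\geq3$ there is an exotic pair of connected surfaces $F,F'\subset B^4$, bounded by a knot, with crosscap number $g$ and normal Euler number $-2$, such that:
\begin{enumerate}
\item $\C^-(F)$ and $\C^-(F')$ are nullhomotopic, in both deformations and over every ring;
\item over $\QQ$, in both deformations, $\Phi_F\neq0$ and $\Phi_{F'}=0$.
\end{enumerate}
For $g=3$ the knot can be taken to be $P(-2,3,7)\# m(T_{3,7})$.
\end{theorem}

A connected surface bounded by knots has $e\equiv2g\pmod 4$. The value $e=-2$ above is forced:

\begin{theorem}\label{thm:iff}
Let $g\geq1$ and $e\equiv2g\pmod4$, and use the Lee deformation over $\QQ$. The following are equivalent.
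\begin{enumerate}
\item There are connected cobordisms $F,F'$ between the same two knots, with crosscap number $g$ and normal Euler number $e$, such that $\C^-(F)\simeq\pm\C^-(F')$ but $\Phi_F\neq\pm\Phi_{F'}$.
\item $e=-2$.
\end{enumerate}
\end{theorem}

Finally, we extend the conclusions of \cite[Theorems 1.1 and 1.2]{LS} simultaneously from $(g,e)=(3,-6)$ to all possible values.

\begin{theorem}\label{thm:geography}
For all $g,n\geq1$ and all $e\equiv2g\pmod4$, there is a knot bounding $2^n$ pairwise exotic connected surfaces in $B^4$ with crosscap number $g$ and normal Euler number $e$. They remain distinct after connected sums with knotted $2$-spheres. None is obtained from a connected surface by attaching a $1$-handle, and none is a connected sum with a closed nonorientable surface.
\end{theorem}

Our computation for $\RP$ is a relative of Nahm's, and both rest on the homotopies that slide a basepoint through a crossing. (The introduction of \cite{Nah} states that the mixed invariant of $\Sigma\#\RP$ vanishes. This holds when $\Sigma$ is nonorientable. Corollary~\ref{cor:nonzero} shows that it can fail when $\Sigma$ is orientable, a case not covered by \cite[Theorem 6.18]{LS}.) The topological input to Theorem~\ref{thm:invisible} is a theorem of Conway-Orson-Powell \cite{COP}.

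Section~\ref{sec:background} recalls the localized complexes and writes down a contraction onto their homology. Section~\ref{sec:framed} refines the cobordism maps, and Section~\ref{sec:mixed} extracts the mixed invariant from the refinement. Section~\ref{sec:properties} establishes its properties and finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:comps} proves the other three theorems and lists what remains open.

\section{Background on the localized complexes}\label{sec:background}

We follow the conventions of \cite{LS}. Fix a nonzero commutative ring $R$. Each deformation comes from a Frobenius algebra $A$ over $R[U]$:
\[
\begin{array}{lllll}
\text{Bar-Natan:} & U=H, & A=R[H,X]/(X^2-HX), & \tau=H, & \kappa=H^2,\\
\text{Lee:} & U=T, & A=R[T,X]/(X^2-T), & \tau=0, & \kappa=4T.
\end{array}
\]
In the Lee case we assume that $2$ is a unit. In both cases $\epsilon(1)=0$, $\epsilon(X)=1$, and $\Delta(1)=X\otimes1+1\otimes X-\tau$. Write $\mu$ for the multiplication and put $\star=2X-\tau$. Then $\mu\Delta$ is multiplication by $\star$, and $\star^2=\kappa$.

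A link diagram $L$ has complexes
\[
\C^-(L),\qquad \C^\infty(L)=U^{-1}\C^-(L),\qquad \C^+(L)=\C^\infty(L)/\C^-(L),\qquad \widehat\C(L)=\C^-(L)/U,
\]
with differential $d$. Their homologies fit into an exact sequence
\[
\cdots\to\Hh^-(L)\xrightarrow{\iota_*}\Hh^\infty(L)\xrightarrow{\pi_*}\Hh^+(L)\xrightarrow{\partial}\Hh^-(L)\to\cdots.
\]
A point $x$ on an edge of $L$ gives chain maps $X_x$ and $\star_x=2X_x-\tau$. A cobordism may carry marked points, called stars, each of which contributes a factor $\star_x$ to its map. A surface in $B^4$ is viewed as a cobordism from or to the empty link. The standard $\RP$ has $e=-2$, and $\RPb$ has $e=2$.

We use three known facts. In the Lee case, statements about colors are made after adjoining $\sqrt T$. This is a free extension, so identities may be checked after making it.

\begin{itemize}
\item[(K1)] (\cite{Lee,BNM}; see \cite[Proposition 2.1]{LS}.) The algebra $U^{-1}A$ is a product of two algebras of rank one, called \emph{colors}. On them $X$ acts by two scalars whose sum is $\tau$ and whose difference is a square root of $\kappa$. So $\C^\infty(L)$ has a basis of resolutions with colored circles. The basis elements in which the two arcs at every crossing have different colors correspond to the orientations $o$ of $L$. They are denoted $\gen_o$, and they lie in even homological gradings. The color of $\gen_o$ at $x$ records whether $o$ agrees at $x$ with the boundary orientation of the black regions of the checkerboard coloring.

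\item[(K2)] (\cite{Ras}; \cite[Lemma 3.2, Corollary 3.3, Proposition 3.5]{LS}.) A movie $M$ of a cobordism $F$ with $n_\star$ stars induces a map $f_M$ on $\C^-$ that commutes with $d$ and has bidegree $(-e/2,\ \chi-3e/2-2n_\star)$. A planar saddle from $L_0$ to $L_1$ has $e=w(L_0)-w(L_1)$, where $w$ is the writhe. On $\Hh^\infty$, the coefficient of $\gen_{o_1}$ in $f_M(\gen_{o_0})$ is a sum of units, one for each orientation of $F$ restricting to $o_0$ and $o_1$.

\item[(K3)] (\cite{CS,BN,MWW}; see \cite[Proposition 3.7, Lemma 4.7]{LS}.) Cobordisms related by a diffeomorphism that is the identity near the boundary are isotopic. Movies of isotopic unstarred cobordisms are related by planar isotopies, interchanges of distant moves, Carter-Saito movie moves, and the sweep-around move. Each of these preserves $f_M$ up to sign and homotopy. For interchanges and Carter-Saito moves the homotopy comes from Bar-Natan's category of tangles, so it commutes with $X_x$ for all $x$ outside the disks where the move takes place.
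\end{itemize}

Quantum gradings in $\C^-(L)$ have the parity of the number of components $|L|$. Applying (K2) to elementary cobordisms and adding, we get
\begin{equation}\label{eq:parity}
e/2\equiv\chi+|L_0|+|L_1|\equiv g\pmod 2,
\end{equation}
where $g$ is the sum of the crosscap numbers of the nonorientable components.

For a map $k$ between complexes, write $\delta k=dk+kd$.

\begin{lemma}\label{lem:contraction}
The projection $p$ of $\C^\infty(L)$ onto the span of the $\gen_o$ is defined over $R[U,U^{-1}]$ and satisfies $dp=pd=0$. There is a map $\eta$ of bidegree $(-1,0)$ with $\delta\eta=1-p$ and $p\eta=\eta p=0$. Both $p$ and $\eta$ commute with every $X_x$.
\end{lemma}

\begin{proof}
At a crossing $c$, choose points $x,y$ on opposite edges and let $N_c=X_x+X_y-\tau$. On a colored resolution, $N_c$ is zero if the colors at $x$ and $y$ differ, and is a square root of $\kappa$ otherwise. So $z_c=\kappa^{-1}N_c^2$ is an idempotent, $N_c(1-z_c)=0$, and $p=\prod_c(1-z_c)$. In particular $p$ commutes with $d$. Each $\gen_o$ is a cycle, since merging different colors gives zero. Hence $dp=pd=0$.

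Let $\xi_c$ be the sum of the reversed saddle maps along the edges of the cube in the direction $c$, each taken with the sign of its edge. This is the basepoint-sliding homotopy of \cite{HN,Ali}. It commutes with every $X_x$, and
\begin{equation}\label{eq:slide}
\delta\xi_c=N_c.
\end{equation}
Indeed, the two saddles at $c$ compose to $N_c$, and the other terms cancel in pairs. Order the crossings and set
\[
\eta=\kappa^{-1}\sum_c\xi_cN_c\prod_{c'<c}(1-z_{c'}).
\]
Then $\delta\eta=\sum_cz_c\prod_{c'<c}(1-z_{c'})=1-p$. Also $p\eta=\eta p=0$, because $N_cp=0$.
\end{proof}

Thus $\Hh^\infty(L)$ is the image of $p$. For a map $z\colon\C^\infty(L_0)\to\C^\infty(L_1)$, write $\bar z=pzp$. If $z$ commutes or anticommutes with $d$, then $\bar z$ is the induced map on homology. If $z=dk\pm kd$, then $\bar z=0$.

\section{Framed maps and their behavior under cobordisms}\label{sec:framed}

All maps in this section are homogeneous and $R[U]$-linear.

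\begin{definition}
A \emph{framed map} from $L_0$ to $L_1$ is a pair $(f,h)$, where $f\colon\C^-(L_0)\to\C^-(L_1)$ is a chain map and $h\colon\C^\infty(L_0)\to\C^\infty(L_1)$ satisfies
\[
\delta h=f-\bar f,\qquad \deg h=\deg f-(1,0).
\]
Two framed maps $(f,h)$ and $(f',h')$ are \emph{equivalent} if there is $k\colon\C^-(L_0)\to\C^-(L_1)$ with
\[
f-f'=\delta k\qquad\text{and}\qquad\overline{h-h'-k}=0.
\]
\end{definition}

If $f-f'=\delta k$, then $\bar f=\bar f'$, so $z=h-h'-k$ anticommutes with $d$. The last condition says that $z$ vanishes on $\Hh^\infty$.

Framed maps of the same bidegree can be added. We compose them by
\begin{equation}\label{eq:comp1}
(f_2,h_2)\circ(f_1,h_1)=(f_2f_1,\ f_2h_1+h_2\bar f_1).
\end{equation}
Since $\overline{f_2f_1}=\bar f_2\bar f_1$, this is a framed map. Composition is bilinear and associative.

\begin{lemma}\label{lem:comp}
The composite \eqref{eq:comp1} is equivalent to
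\begin{equation}\label{eq:comp2}
(f_2f_1,\ h_2f_1+\bar f_2h_1).
\end{equation}
Composition is well defined on equivalence classes.
\end{lemma}

\begin{proof}
The two homotopies differ by
\[
(\delta h_2)h_1-h_2(\delta h_1)=d(h_2h_1)-(h_2h_1)d,
\]
which proves the first claim. Suppose that we change $(f_1,h_1)$ by an equivalence, with maps $k$ and $z$ as above. Then \eqref{eq:comp1} changes by an equivalence with maps $f_2k$ and $f_2z$. If we change $(f_2,h_2)$ instead, then \eqref{eq:comp2} changes by an equivalence with maps $kf_1$ and $zf_1$.
\end{proof}

Every chain map $f$ has a preferred framing
\[
[f]=(f,\ f\eta+\eta fp).
\]
Up to equivalence it is characterized by $\bar h=0$, and $[\Id]$ is a unit for composition. For a movie $M$ with elementary maps $f_1,\dots,f_n$, define
\[
[M]=[f_n]\circ\cdots\circ[f_1]=(f_M,h_M).
\]
In general $[M]$ is not equivalent to $[f_M]$, and this difference is the source of the new information. We prove invariance of $[M]$ using two criteria.

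\begin{lemma}\label{lem:even}
If $f$ and $f'$ are homotopic and have even homological degree, then any framed maps $(f,h)$ and $(f',h')$ are equivalent.
\end{lemma}

\begin{proof}
The map $\overline{h-h'-k}$ has odd degree, and $\Hh^\infty$ is supported in even gradings.
\end{proof}

\begin{lemma}\label{lem:local}
Let $M$ and $M'$ be unstarred movies from $L_0$ to $L_1$ that are constant outside a union $\Omega$ of disjoint disks in the plane. Suppose that the part of the surface of $M$ lying over $\Omega$ is a disjoint union of disks. Suppose also that $f_M-\varepsilon f_{M'}=\delta k$, where $\varepsilon=\pm1$ and $k$ commutes with $X_x$ for all $x$ outside $\Omega$. Then $[M]$ is equivalent to $\varepsilon[M']$.
\end{lemma}

\begin{proof}
Let $z=h_M-\varepsilon h_{M'}-k$, and suppose that $\gen_{o_1}$ has a nonzero coefficient in $\bar z(\gen_{o_0})$. By Lemma~\ref{lem:contraction}, $\bar z$ commutes with $X_x$ for $x$ outside $\Omega$. The two eigenvalues of $X_x$ differ by a unit, so by (K1) the orientations $o_0$ and $o_1$ agree outside $\Omega$.

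Consequently $o_0$ and $o_1$ orient the boundary circle of each disk of the surface over $\Omega$. They therefore extend to an orientation of the whole surface. The extension is unique, as there are no closed components. By (K2), $\gen_{o_1}$ has a unit coefficient in $\bar f_M(\gen_{o_0})$. This is impossible, since the homological degrees of $\bar z$ and $\bar f_M$ differ by $1$. So $\bar z=0$.
\end{proof}

Next we move dots. If $x$ is a point on an edge of some frame of $M$, let $[M;X_x]$ be the framed map obtained by inserting $[X_x]$ at that frame. We use the same notation for polynomials in $X_x$.

\begin{lemma}\label{lem:dots}
If $x$ and $y$ lie on the same component of the surface of $M$, then $[M;X_x]$ is equivalent to $[M;X_y]$ or to $[M;\tau-X_y]$. If the component is nonorientable, it is equivalent to both.
\end{lemma}

\begin{proof}
Since $X_x$ commutes with $p$ and $\eta$, we have $[X_x]\circ[f]=[f]\circ[X_x]$ for an elementary map $f$ supported away from $x$. If $x$ and $y$ are on opposite edges at a crossing, then $[X_x]$ is equivalent to $[\tau-X_y]$, by \eqref{eq:slide} and Lemma~\ref{lem:even}.

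Over its support, each elementary cobordism is a union of disks. So every path from $x$ to $y$ in the surface is homotopic to one made of arcs in frames and vertical segments avoiding the supports. Moving the dot along such a path replaces $X$ by $\tau-X$ once for each crossing passed. This proves the first statement.

The checkerboard orientation of the edges gives a local orientation of the surface. It is constant along the vertical segments and reverses at each crossing. Hence a one-sided loop passes an odd number of crossings. On a nonorientable component, both parities therefore occur among paths from $x$ to $y$.
\end{proof}

\begin{proposition}\label{prop:invariance}
Up to sign and equivalence, $[M]$ depends only on the cobordism $F$ represented by $M$. It is unchanged by diffeomorphisms that are the identity near the boundary.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dots}, moving a star within its component changes $[M]$ at most by a sign. So we may keep the stars away from the moves in (K3). By Lemma~\ref{lem:comp}, it suffices to compare the two sides of each move.

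The map of a planar isotopy is an isomorphism commuting with $p$. Composing with it preserves the condition $\bar h=0$, so it carries preferred framings to preferred framings. The same holds for reordering crossings and reorienting frames.

In an interchange of distant moves, and in each Carter-Saito move, the local surface is a union of disks. So Lemma~\ref{lem:local} applies. The two sides of the sweep-around move consist of Reidemeister moves. Their maps have even degree, so Lemma~\ref{lem:even} applies.
\end{proof}

\section{The mixed invariant}\label{sec:mixed}

Let $(f,h)$ be a framed map with $\bar f=0$. If $v\in\C^-(L_0)$ is a cycle, then $d(hv)=fv$ lies in $\C^-(L_1)$. So $\pi(hv)$ is a cycle in $\C^+(L_1)$. If $v=dv'$ with $v'\in\C^-(L_0)$, then $\pi(hv)=-d\pi(hv')$. Thus $\pi h$ induces a map $\Hh^-(L_0)\to\Hh^+(L_1)$.

This map depends only on the equivalence class of $(f,h)$. Indeed, an equivalence changes $hv$ by $kv+zv$, where $kv\in\C^-(L_1)$ and $zv$ is a boundary in $\C^\infty(L_1)$.

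\begin{definition}
Let $F$ be a nonorientable cobordism, represented by a movie $M$. By (K2), $\bar f_M=0$. The \emph{mixed invariant} of $F$ is
\[
\Phi_F\colon\Hh^-(L_0)\to\Hh^+(L_1),\qquad\Phi_F[v]=[\pi(h_Mv)].
\]
\end{definition}

It has bidegree $(-1-e/2,\ \chi-3e/2-2n_\star)$. By construction,
\begin{equation}\label{eq:lift}
\partial\circ\Phi_F=\Hh^-(F).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, existence]
Invariance is Proposition~\ref{prop:invariance}. If $\bar f_1=0$, the homotopy in \eqref{eq:comp1} is $f_2h_1$. If $\bar f_2=0$, the homotopy in \eqref{eq:comp2} is $h_2f_1$. This gives (2).

For (1), recall the definition in \cite[Section 5]{LS}. After a diffeomorphism, an admissible cut writes $F=F_1\circ F_0$ with both pieces nonorientable. Given a class $v$, one chooses a preimage of $\Hh^-(F_0)(v)$ under $\partial$ and applies $\Hh^+(F_1)$ to it. The result does not depend on the preimage. By \eqref{eq:lift} we may choose $\Phi_{F_0}(v)$, and by (2) the result is then $\pm\Phi_F(v)$.
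\end{proof}

\section{Properties}\label{sec:properties}

\subsection{Comparison with the chain map}

\begin{proposition}\label{prop:determined}
Let $F,F'\colon L_0\to L_1$ be nonorientable cobordisms with the same Euler characteristic, normal Euler number $e$, and number of stars. Suppose that $\C^-(F)\simeq\pm\C^-(F')$. Then $\Phi_F=\pm\Phi_{F'}$ in each of the following cases:
\begin{enumerate}
\item the crosscap number is even;
\item each $L_i$ is a knot or is empty, and $e\neq-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The obstruction $\overline{h\mp h'-k}$ to an equivalence is a map $\Hh^\infty(L_0)\to\Hh^\infty(L_1)$ of homological degree $-1-e/2$. In case (1) this degree is odd, by \eqref{eq:parity}. In case (2) it is nonzero, and both modules are supported in grading $0$. So the obstruction vanishes.
\end{proof}

\subsection{Stabilizations}

\begin{proposition}\label{prop:crosscap}
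Let $F$ be any cobordism, and let $F^\star$ be $F$ with a star added at a point $x$. Take connected sums at $x$. Then $\C^-(F\#\RP)$ and $\C^-(F\#\RPb)$ are nullhomotopic, and
\[
\Phi_{F\#\RP}=\pm\,\pi_*\circ\kappa^{-1}\Hh^\infty(F^\star)\circ\iota_*,\qquad\Phi_{F\#\RPb}=0.
\]
In particular, $\Phi_{F\#\RP}=0$ if $F$ is nonorientable.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}(2), we may assume that $F$ is the identity cobordism of a diagram $L$. Let $O_\pm$ be one-crossing diagrams of the unknot with writhe $\pm1$, related by a planar saddle. A movie for $F\#\RP$ has three stages:
\begin{itemize}
\item create $O_-$ next to $x$, by a birth and a Reidemeister I move;
\item perform the saddle $O_-\to O_+$;
\item remove the crossing and merge the resulting circle with $L$.
\end{itemize}
Call the three maps $f_1$, $f_2$, $f_3$. We have
\[
\C^-(O_-)=\bigl(A\xrightarrow{\Delta}A\otimes A\bigr),\qquad\C^-(O_+)=\bigl(A\otimes A\xrightarrow{\mu}A\bigr).
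\]
The map $f_2$ is $\Delta$ on the $0$-resolution and $\mu$ on the $1$-resolution, tensored with the identity of $\C^-(L)$. Up to signs depending only on the homological grading, $f_1(v)=1\otimes1\otimes v$, in the $1$-resolution. The map $f_3$ vanishes on the $1$-resolution, and on the $0$-resolution it sends $a\otimes b\otimes v$ to $\epsilon(b)\,a_xv$. So $f_3f_2f_1=0$.

Define a map from the $1$-resolution of $O_-$ to the $0$-resolution of $O_+$ by
\begin{equation}\label{eq:theta}
\theta=\kappa^{-1}\,\Delta\circ\star\circ\mu.
\end{equation}
Then $\theta\Delta=\Delta$ and $\mu\theta=\mu$. Ordering the new crossing first, we get $\delta(\theta\otimes\Id)=f_2$. Since $\mu$ kills a pair of different colors, $\overline{\theta\otimes\Id}=0$. So $\theta\otimes\Id$ is the preferred framing of the saddle. By Theorem~\ref{thm:main}(2), the mixed invariant sends a cycle $v$ to the image in $\C^+(L)$ of
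\[
f_3(\theta\otimes\Id)f_1(v)=\pm\kappa^{-1}\bigl((\Id\otimes\epsilon)\Delta(\star)\bigr)_x\,v=\pm\kappa^{-1}\star_xv.
\]
This map factors through $\Hh^\infty(L)$, which lies in even gradings, so the sign is an overall one.

For $\RPb$ the saddle runs from $O_+$ to $O_-$. It is $\mu$ on the $0$-resolution and $\Delta$ on the $1$-resolution. The identity map of $A$, from the $1$-resolution of $O_+$ to the $0$-resolution of $O_-$, is a nullhomotopy. It is annihilated by $p$, so it is the preferred framing. It is also defined on $\C^-$. So both the chain map and the mixed invariant vanish.
\end{proof}

Let $s(K)$ be Rasmussen's invariant, normalized to be $2$ on the right-handed trefoil.

\begin{corollary}\label{cor:nonzero}
Let $\Sigma\subset B^4$ be a connected orientable surface of genus $n$, viewed as a cobordism from the empty link to a knot $K$. If $s(K)=-2n$, then $\Phi_{\Sigma\#\RP}\neq0$ over $\QQ$, in both deformations.
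\end{corollary}

\begin{proof}
By (K2), the class $v=\kappa^{-1}\Hh^\infty(\Sigma^\star)(1)$ is nonzero. Its quantum grading is $(1-2n)-2+4=s(K)+3$. Setting $U=1$ turns a class in the image of $\iota_*$ with quantum grading $j$ into a class of filtration level at least $j$. So, by the definition of $s$ (\cite{Ras}; see \cite{MTV} for the Bar-Natan deformation), the image of $\iota_*$ is zero in quantum gradings above $s(K)+1$. Hence $\pi_*v\neq0$.
\end{proof}

\begin{proposition}\label{prop:handle}
Suppose that $F$ has a star on a nonorientable component, or is obtained by attaching a $1$-handle with both feet on one nonorientable component of another cobordism. Then $\Phi_F=0$.
\end{proposition}

\begin{proof}
After an isotopy, the handle appears in a movie as a planar saddle immediately followed by its reverse. The composite of these two maps is $X_x+X_y-\tau$, where $x$ and $y$ are the feet. It has homological degree $0$. By Lemma~\ref{lem:even}, the framed map of $F$ is equivalent to $[M;X_x]-[M;\tau-X_y]$, where $M$ is the movie without the handle. A star gives the same expression with $y=x$. By Lemma~\ref{lem:dots} it is equivalent to zero.
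\end{proof}

In particular $\Phi_{F\#T^2}=0$ for every M\"obius band $F$, which answers \cite[Question 4]{LS}.

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}, conclusion]
Let $S$ be the genus one cobordism from the closure of the $2$-braid $\sigma_1^{-1}$ to the closure of $\sigma_1^{-3}$ that adds two crossings. Up to sign, its chain map is the inclusion of the face $A\xrightarrow{\Delta}A\otimes A$ of the cube. All three edges into the top vertex of this cube are $\pm\Delta$. So projection to $\operatorname{coker}\Delta$ at the top vertex is a chain map $r$. Since $\Delta$ is split injective, $r\circ\C^-(S)$ is a homotopy equivalence. Hence $\Hh^+(\Id_L\amalg S)$ is injective for every link $L$.

Let $\Phi'$ be another extension satisfying (2), and let $F\colon L_0\to L_1$ be nonorientable. Pull a disk of a nonorientable component to the outgoing end. This writes $F$ as a cobordism $F^\circ\colon L_0\to L_1\amalg O$, with $O$ an unknot, followed by a death. The composite $(\Id\amalg S)\circ F^\circ$ has crosscap number at least $3$, so $\Phi$ and $\Phi'$ agree on it. By (2) and injectivity, $\Phi'_{F^\circ}=\pm\Phi_{F^\circ}$. Applying (2) again gives $\Phi'_F=\pm\Phi_F$.

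Finally, suppose that $\Phi$ extended to the identity cobordism $I$ of the unknot, with (2) still true. Then $\Phi_{I\#\RP}=\pm\Hh^+(I\#\RP)\circ\Phi_I=0$. But by Proposition~\ref{prop:crosscap}, $\Phi_{I\#\RP}(1)=\pm\kappa^{-1}\star$, which is nonzero in $U^{-1}A/A$.
\end{proof}

\section{Computations, applications, and questions}\label{sec:comps}

\subsection{Exotic pairs with vanishing chain maps}

We use the following case of \cite[Theorem B]{COP}. Suppose that two connected nonorientable surfaces in $B^4$ have the same boundary $K$, crosscap number $g$ and normal Euler number $e$, and that both complements have fundamental group $\ZZ/2$. If $|\det K|=1$, and either $g\leq3$ or $|e-2\sigma(K)|\neq2g$, then the surfaces are topologically ambiently isotopic rel boundary.

Let $\Theta=(\sigma_1\sigma_2)^6$, two full twists on three strands. Let $P$ and $Q$ be the closures of
\[
\beta_P=(\sigma_1\sigma_2)^5\sigma_1\sigma_1=\Theta\sigma_2^{-1}\sigma_1,\qquad\beta_Q=(\sigma_1\sigma_2)^5\sigma_1\sigma_2\sigma_1\sigma_2=\Theta\sigma_1\sigma_2.
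\]
So $P$ is the positive $(-2,3,7)$-pretzel knot and $Q=T_{3,7}$. Put $K=P\#m(Q)$, where $m$ denotes the mirror.

\begin{lemma}\label{lem:example}
We have $|\det K|=1$ and $s(K)=-2$. In $B^4$, the knot $K$ bounds an orientable surface $\Sigma$ of genus one, and also a punctured Klein bottle $N$ with $e(N)=0$. Both complements have cyclic fundamental group, generated by a meridian.
\end{lemma}

\begin{proof}
The determinant of a closed $3$-braid is $|2-t|$, where $t$ is its trace in the Burau representation
\[
\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
Here $\Theta$ maps to the identity, and the traces of $\beta_P$ and $\beta_Q$ are $3$ and $1$. So both determinants are $1$. Rasmussen's formula for positive knots gives $s(P)=10$ and $s(Q)=12$, so $s(K)=-2$.

To build $\Sigma$, start with the standard ribbon disk for $Q\#m(Q)$. Its complement has the same group as $Q$. Attach two oriented bands that remove the last two letters $\sigma_2$ of $\beta_Q$. The result has genus one and boundary $K$. Each band adds a relation equating the two meridians that enter the removed crossing. Let $a,b,c$ be the meridians of the three strands just before the first of these crossings; they generate the group. The first relation is $b=c$. After the next letter $\sigma_1$, the middle meridian is conjugate to $a$ by a power of $b$. So the second relation gives $a=b$, and the group is cyclic.

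To build $N$, perform a planar saddle between the first two strands at the end of the words $\Theta\sigma_2^{-1}\sigma_1$ and $\Theta\sigma_1\sigma_2$. This appends a cap and a cup. The cup can be pulled through $\Theta$, after which the remaining two crossings are removed by Reidemeister I moves. So both results are unknots. Reading the saddles backwards gives M\"obius bands $M_P$ and $M_Q$ bounded by $P$ and $Q$.

We compute the writhes of the two unknot diagrams. In $\Theta$ every pair of strands crosses four times. Two of the three pairs are antiparallel, so $\Theta$ contributes $-4$. The letter $\sigma_1$ is a crossing of the two antiparallel strands that meet the cap or cup, so it contributes $-1$. At the letter $\sigma_2^{\pm1}$ the strands are parallel, because the orientation in the third position is the same on both sides of it. So it contributes $\pm1$. The writhes are therefore $-6$ and $-4$, and by (K2)
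\[
e(M_P)=-6-12=-18,\qquad e(M_Q)=-4-14=-18.
\]
Let $N$ be the boundary sum of $M_P$ and the mirror image of $M_Q$. Then $e(N)=0$. Each M\"obius band has one minimum and no maxima, so its complement has a group generated by one meridian. By van Kampen's theorem the same is true for $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invisible}]
The surfaces $\Sigma\#\RP$ and $N\#\RP$ have crosscap number $3$ and $e=-2$. Their complements have cyclic fundamental groups. Since the surfaces are connected and nonorientable, these groups are $\ZZ/2$. By \cite[Theorem B]{COP}, the two surfaces are topologically isotopic rel boundary.

Let $g=2n+1$. Let $Y$ be the boundary sum of $n-1$ copies of the genus one Seifert surface of the left-handed trefoil, pushed into $B^4$. Set
\[
F=(\Sigma\natural Y)\#\RP,\qquad F'=(N\natural Y)\#\RP.
\]
These are homeomorphic rel boundary, with crosscap number $g$ and $e=-2$. By Proposition~\ref{prop:crosscap}, both chain maps are nullhomotopic and $\Phi_{F'}=0$. The orientable surface $\Sigma\natural Y$ has genus $n$, and its boundary has $s=-2n$. So $\Phi_F\neq0$, by Corollary~\ref{cor:nonzero}. Hence no diffeomorphism rel boundary takes $F$ to $F'$.
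\end{proof}

\begin{remark}
There is also an example on the $12$-crossing knot $m(P)$. Let $\Sigma'$ be its genus $5$ Seifert surface, pushed into $B^4$. Compare $\Sigma'\#\RP$ with the connected sum of $m(M_P)$ and ten copies of $\RP$. Both have $g=11$, $e=-2$, and group $\ZZ/2$. Since $|\sigma(P)|=8$, the theorem of \cite{COP} applies. The argument above shows that they form an exotic pair with nullhomotopic chain maps.
\end{remark}

\subsection{Crosscap number one}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Proposition~\ref{prop:determined} shows that (1) implies (2). If $e=-2$, then $g$ is odd. For $g\geq3$, delete a disk from each surface of Theorem~\ref{thm:invisible} to get cobordisms from the unknot. By Proposition~\ref{prop:crosscap}, their chain maps and the second mixed invariant still vanish. By Theorem~\ref{thm:main}(2), the first mixed invariant does not. It remains to treat $g=1$. Here $A=\QQ[X]$ and $T=X^2$.

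Let $J$ be the figure-eight knot, drawn as the closure of $(\sigma_1\sigma_2^{-1})^2$, with a basepoint. Let $C=\C^-(J)$, a complex of free $A$-modules. The reduced Khovanov homology of $J$ has rank one in each bigrading $(i,2i)$, $-2\leq i\leq2$. By the classification of such complexes \cite{Kho},
\[
C\simeq A\oplus Z_1\oplus Z_2,
\]
where each $Z_i$ is a copy of $A\xrightarrow{X}A$, in homological gradings $(-2,-1)$ and $(1,2)$ respectively.

Rotating the diagram through a half turn about the braid axis gives a concordance $\rho$ from $J$ to itself. Isotope it to a concordance of long knots, so that its map is $A$-linear. For grading reasons this map is a scalar on each of the three summands.

We read off the scalars from the planar rotation, which permutes the crossings by $(13)(24)$ and acts on the vertices of the cube as on monomials in an exterior algebra. The sign is $+1$ at the all-$0$ and all-$1$ vertices, and $-1$ at the oriented resolution. The group $\widehat\Hh^{-2}(J)$ is spanned by the all-$0$ resolution with every circle labeled $X$. The group $\widehat\Hh^{2}(J)$ is spanned by the all-$1$ resolution with every circle labeled $1$. The rotation fixes these two classes and negates each $\gen_o$. So, up to an overall sign, $\rho$ is $1$ on $A$ and $-1$ on $Z_1\oplus Z_2$.

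Now take the saddle $O_-\to O_+$ from Proposition~\ref{prop:crosscap}. It has one foot on each lobe of $O_-$. Tie two copies of $J$ into one lobe, on opposite sides of the foot, leaving the other lobe as a kink. After the saddle, the two copies lie on different lobes of $O_+$. This gives a cobordism $F\colon L_0\to L_1$ between knots, with $g=1$ and $e=-2$. Let $F'$ be $F$ preceded by $\rho$ on the first copy of $J$.

Removing the kink gives $\C^-(L_0)\simeq C\otimes_AC$. The complex $\C^-(L_1)$ is the mapping cone of the quotient map
\[
\mu\colon C\otimes_{\QQ[T]}C\to C\otimes_AC,
\]
and $\C^-(F)$ is the inclusion of $C\otimes_AC$ into the cone. The map $\theta$ of \eqref{eq:theta} commutes with all the operators $X_x$. So, tensored with the identity of both copies of $C$, it is the preferred framing of $F$. All of these maps respect the splitting of each copy of $C$. We look at three summands.
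\begin{itemize}
\item On $A\otimes_AC$, the map $\mu$ has the section $v\mapsto1\otimes v$. So $\C^-(F)$ is nullhomotopic there. Since $\rho=-1$ on the complementary summand, $\C^-(F')\simeq\pm\C^-(F)$.
\item On $A\otimes_AA$, where $\rho=1$, the map $\Phi_F$ is the mixed invariant of $O_-\to O_+$. This is nonzero, by the computation in Proposition~\ref{prop:crosscap}.
\item On $Z_1\otimes_AZ_1$, where $\rho=-1$, the map induced by $\mu$ is
\[
\Tor^{\QQ[X^2]}(\QQ,\QQ)\to\Tor^{\QQ[X]}(\QQ,\QQ).
\]
It is not onto, because the two groups $\Tor_1$ lie in different quantum gradings. So $\Hh^-(F)$ is nonzero on this summand, and by \eqref{eq:lift} so is $\Phi_F$.
\end{itemize}
Thus $\Phi_F$ is nonzero on both eigenspaces of $\rho$. Therefore $\Phi_{F'}=\pm\Phi_F\circ\Hh^-(\rho)$ is not $\pm\Phi_F$.
\end{proof}

\subsection{Exotic families with any crosscap number and Euler number}

In this subsection we use ordinary Khovanov homology over $\FF_2$, so $A=\FF_2[X]/(X^2)$. As in \cite{SS,HS,LS}, we evaluate cobordism maps on explicit cycles.

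\begin{lemma}\label{lem:onto}
Let $J$ be a knot, let $g\geq1$, and let $e\equiv2g\pmod4$. There is a connected cobordism $W$ from some knot to $J$, with crosscap number $g$ and normal Euler number $e$, such that $\widehat\Hh(W)$ is surjective.
\end{lemma}

\begin{proof}
By composing cobordisms, we may assume that $g=1$ and $e=4j-6$ with $j\in\ZZ$. The $3$-braid
\[
\beta_j=\sigma_2^{-2j}\sigma_1\sigma_2^{2j+1}
\]
is conjugate to $\sigma_1\sigma_2$, so its closure is an unknot. At the end of the word, join the first two strands by a band with two half twists. Choose the twists so that the $0$-resolution of each new crossing cuts across the band. This band does not respect the orientation, so the result is a diagram of a knot $K_j$.

Cut the band by a planar saddle between its two crossings, remove the two kinks, and isotope to the round unknot. We may do all of this away from a basepoint on an outer edge. This gives a cobordism $W_j$ with crosscap number $1$ and an $A$-linear chain map $\omega\colon\widehat\C(K_j)\to A$.

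The feet of the band divide the closure of $\beta_j$ into two arcs, and an orientation of $K_j$ reverses one of them. The crossings between the two arcs are those of $\sigma_2^{-2j}\sigma_1$. The two crossings in the band are negative. So
\[
w(K_j)=2j-1+(2j+1)-2=4j-2.
\]
After the saddle we have the closure of $\beta_j$ with two positive kinks, which has writhe $4$. Hence $e(W_j)=4j-6$.

Take the oriented resolution of $\beta_j$ and the $0$-resolution of both new crossings. This has four circles, and every crossing joins two different circles. Let $\phi$ be the cycle labeling all four circles by $X$. The saddle splits the small circle into two circles labeled $X$, and the Reidemeister I maps apply $\epsilon$ to these. The result is Plamenevskaya's cycle $\psi(\beta_j)$. By its invariance under conjugation and positive stabilization \cite{Pla}, it represents the nonzero class of quantum grading $-1$. So $\omega(\phi)=X$.

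Following Shumakovitch \cite{Shu}, let $\phi'$ be the sum of the four generators obtained from $\phi$ by changing one label to $1$. Each merge map sends two of these to the same generator and kills the others, so $\phi'$ is a cycle. Also $X\phi'=\phi$, so $\omega(\phi')=1$. Thus $a\mapsto a\phi'$ is an $A$-linear chain map that is a section of $\omega$.

Let $W\colon J\#K_j\to J$ be the sum of $W_j$ and the identity of $J$. It induces
\[
\Id\otimes\omega\colon\widehat\C(J)\otimes_A\widehat\C(K_j)\to\widehat\C(J).
\]
This has a section, so it is onto on homology.
\end{proof}

Dually, every knot is the source of such a cobordism whose map is injective. This answers \cite[Question 6]{LS} positively over $\FF_2$, with any prescribed $g$ and $e$. Nahm \cite{Nah} answered the analogous question for the enhanced TQFT.

\begin{proof}[Proof of Theorem~\ref{thm:geography}]
Hayden and Sundberg \cite{HS} give a knot $J$, disks $D_0,D_1\colon J\to\varnothing$ that are homeomorphic rel boundary, and an integral Khovanov class $u$ on which $D_0$ evaluates to $0$ and $D_1$ evaluates to $\pm1$ (see also \cite[Section 7.3]{LS}). Reduce $u$ mod $2$.

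Write each disk as a concordance of long knots from $J$ to the unknot, followed by a death. Let $v\in\widehat\Hh(J)$ be the image of $1$ under the reverse of the first concordance. A concordance from the unknot to itself induces the identity on $A$ \cite{RasC,Tan}. So both concordances send $v$ to $1$.

For $\alpha\in\{0,1\}^n$, let $D_\alpha=D_{\alpha_1}\natural\cdots\natural D_{\alpha_n}$. These disks are all homeomorphic rel boundary. The map $\widehat\Hh(D_\alpha)$ sends $v\otimes\cdots\otimes u\otimes\cdots\otimes v$, with $u$ in the $i$th place, to $\alpha_i$. It sends $Xv\otimes v\otimes\cdots\otimes v$ to $1$. So the $2^n$ maps are distinct and nonzero.

Apply Lemma~\ref{lem:onto} to the connected sum of $n$ copies of $J$. The surfaces $D_\alpha\circ W$ have the required $g$ and $e$, are homeomorphic rel boundary, and induce distinct nonzero maps on $\widehat\Hh$. So they are pairwise exotic.

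By \cite[Theorem 6.18]{LS}, summing with a $2$-sphere does not change the map on $\widehat\Hh$, and summing with a closed nonorientable surface makes it zero. Attaching a $1$-handle inserts $X_x+X_y$. On a connected surface this gives zero over $\FF_2$, by Lemma~\ref{lem:dots}. The remaining claims follow.
\end{proof}

\subsection{Some questions}

The results above leave two natural cases open.

The first concerns closed connected surfaces. For grading reasons their mixed invariants vanish unless $e=-2$, which forces the crosscap number to be odd. They also vanish when the crosscap number is at least $3$ \cite[Corollary 6.22]{LS}. This leaves projective planes $\Pi$ with $e=-2$. In the Bar-Natan theory over $\ZZ$ we have $\Phi_\Pi(1)=n(\Pi)H^{-2}$, for an integer $n(\Pi)$ defined up to sign. By Proposition~\ref{prop:crosscap} and \cite[Lemma 6.16]{LS}, $n(\Pi)=\pm2$ whenever $\Pi$ is the sum of $\RP$ and a knotted sphere. Hughes-Kim-Miller-Nahm \cite{HKMN} have shown that not every projective plane is the sum of a standard one and a knotted sphere.

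\begin{question}
Is $n(\Pi)=\pm2$ for every projective plane $\Pi\subset S^4$ with $e=-2$?
\end{question}

Ballinger's nonorientable cobordism maps \cite{Bal} suggest that the answer is yes, but we have not proved this.

The second concerns crosscap number one. We do not claim that the pair in Section 6.2 is exotic, and its chain maps do not vanish.

\begin{question}
Does Theorem~\ref{thm:invisible} hold for $g=1$?
\end{question}

\end{document}
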